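\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{The pro-$p$ lamplighter group is NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finitely generated pro-$p$ groups $A\rtimes\Z_p$, with $A$ abelian, are NIP. They include $C_p\wr\Z_p$, whose theory is moreover decidable.
\end{abstract}

\section{Introduction}

We show that a finitely generated pro-$p$ group can be NIP without being $p$-adic analytic, and we find all such groups among the extensions of an abelian group by $\Z_p$. This leads to the answer to a question of Macpherson and Tent \cite[Example 1.4]{MT}. Some terminology comes first.

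\begin{itemize}
\item A formula $\phi(x;y)$ has the \emph{independence property} in a structure if for every $N$ there are tuples $a_1,\ldots,a_N$ such that each subset of $\{1,\ldots,N\}$ has the form $\{i\mid\phi(a_i;b)\}$ for some $b$. Otherwise $\phi$ is \emph{NIP}. A structure is NIP if all formulae are.

\item A structure has $\mathrm{TP}_2$ if there are a formula $\phi(x;y)$ and, for every $N$, an $N\times N$ array of tuples $b_{ij}$ such that the formulae $\phi(x;b_{ij})$ in each row are pairwise inconsistent, while any choice of one formula from each row is consistent. Such a structure is not NIP.

\item A \emph{two-sorted profinite group} $(G,I)$ is a profinite group $G$ together with a base $(G_i)_{i\in I}$ of open subgroups. Its language has the group operations, the relation $g\in G_i$, and the order on $I$ given by reverse inclusion. It is \emph{full} if every open subgroup is among the $G_i$.

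\item Put $\Omega=\Z_p[[t]]$. If $G=A\rtimes\Z_p$ is a pro-$p$ group with $A$ abelian, then $A$ is an $\Omega$-module on which $\lambda\in\Z_p$ acts as $(1+t)^\lambda$. The group $G$ is finitely generated exactly when this module is. Wreath products are taken among pro-$p$ groups, so the \emph{pro-$p$ lamplighter group} $C_p\wr\Z_p$ is the case $A=\F_p[[t]]$.
\end{itemize}

The main theorem of \cite{MT} says that a full profinite group is NIP if and only if it has an open normal subgroup that is a direct product of finitely many compact $p$-adic analytic groups, for distinct primes $p$. Macpherson and Tent give two groups that fail this test. One is $C_p\wr\Z_p$. The other is
\[
H=\Bigl(\prod_{i}C_{\ell_i}\Bigr)\rtimes\Z_p ,
\]
where the $\ell_i$ are distinct primes with $p^i\mid\ell_i-1$ and $\Z_p$ acts faithfully. They ask whether either group becomes NIP for some smaller base of open subgroups.

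Our main results are as follows.

\begin{theorem}\label{main}
Let $G=A\rtimes\Z_p$ be a finitely generated pro-$p$ group, with $A$ abelian. Then the group $G$ is NIP if and only if $A$ is a torsion $\Omega$-module. In that case $(G,I)$ is NIP for a base consisting of a chain of open normal subgroups; otherwise the group $G$ has $\mathrm{TP}_2$.
\end{theorem}

\begin{theorem}\label{dec}
If in Theorem \ref{main} the group $A$ has finite exponent, then the first-order theory of $G$ is decidable.
\end{theorem}

Together with Proposition \ref{H} below, Theorem \ref{main} settles both halves of the question.

\begin{corollary}
The group $C_p\wr\Z_p$ can be presented as a two-sorted NIP profinite group. The group $H$ cannot.
\end{corollary}

\noindent\textbf{Remarks}

\begin{enumerate}
\item The group $A\rtimes\Z_p$ is $p$-adic analytic exactly when $A$ is torsion with Iwasawa invariant $\mu=0$. So the new NIP groups are those with $A$ torsion and $\mu>0$. They show that fullness cannot be dropped from the theorem of \cite{MT}, even for $2$-generator pro-$p$ groups. The dividing line falls between $C_{p^m}\wr\Z_p$, which is NIP for every $m$, and $\Z_p\wr\Z_p$, which is not.

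\item By Shalev's theorem \cite{Sh}, a finitely generated pro-$p$ group that is not analytic involves $C_p\wr C_{p^n}$ for all $n$. These finite groups are the quotients of $C_p\wr\Z_p$ by the members of our chain, so every ultraproduct of them is NIP.

\item Theorem \ref{dec} has no counterpart for abstract groups. By Noskov \cite{N}, a finitely generated soluble group with decidable theory is virtually abelian; in particular the theory of $C_p\wr\Z$ is undecidable. For nilpotent pro-$p$ groups, decidability was characterized by Myasnikov and Remeslennikov \cite{MR}. We know of no earlier example of a finitely generated pro-$p$ group of infinite rank whose theory is decidable, or NIP. Note that $C_p\wr\Z_p$ is also finitely axiomatizable among profinite groups \cite{NST}.

\item The method has a parallel in \cite[\S3]{S}, where Segal adapts an argument of Oger \cite{O}. To compare two semidirect products, he keeps the acting group fixed, passes to ultraproducts, and matches the two modules by linear algebra over the ring generated by the action. There the action factors through a finite group, and a dimension count is enough. Here infinitely many scalars occur and may be quantified over. We use a valuation, and match the modules one element at a time.

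\item Other ingredients also have precedents. Pseudo-convergent sequences are used as in the classical theory of valued fields. Valued vector spaces over a fixed field of scalars are treated in \cite{FT} and the papers cited there. The use of Frobenius in Proposition \ref{base} is in the spirit of Derksen \cite{D}. The last step of \S\ref{tame} is an argument of Chernikov and Simon \cite{CS}; their work is applied to $\mathbb{Q}_p$ with a multiplicative subgroup in \cite{Ma}.

\item \textbf{Problem}: Which finitely generated metabelian pro-$p$ groups are NIP? Is every just infinite NIP pro-$p$ group analytic?
\end{enumerate}

\section{First observations}\label{obs}

We need some standard facts about NIP; see \cite[\S2.1]{Si}. The NIP formulae are closed under Boolean combinations and under interchanging the two tuples of variables. In an $\aleph_1$-saturated structure, $\phi(x;y)$ has the independence property if and only if there are an indiscernible sequence $(a_i)_{i<\omega}$ and a tuple $c$ such that $\phi(a_i;c)$ holds exactly for even $i$. Anything interpretable with parameters in a NIP structure is NIP.

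Algebraically closed valued fields are NIP \cite[Appendix A]{Si}. So is $\Z_p^{\mathrm{an}}$, the ring $\Z_p$ expanded by all functions given by restricted power series \cite[Theorem 3.1]{MT}. The ring $\Z_p$ has a decidable theory, by the theorem of Ax--Kochen \cite{AK} and Ershov.

Fix $m\geq1$ and put
\[
q=p^{m-1},\qquad D=\Z/p^m\Z,\qquad O=D[[t]],\qquad K=O[t^{-1}].
\]
For $0\neq x\in K$, the \emph{value} $v(x)$ is the least exponent of $t$ occurring in $x$, and $v(0)=\infty$. Call $x$ \emph{regular} if its leading coefficient is a unit; equivalently, $v(qx)=v(x)\neq\infty$. Such an $x$ is invertible, and $v(xy)=v(x)+v(y)$ for all $y$.

Write $\Lambda=\Z_p$ and $\chi(\lambda)=(1+t)^\lambda\in O$. Let $R=D[\Lambda]$ be the abstract group ring of the additive group $\Lambda$, and let $R_k$ be the set of sums $\sum_{i=1}^kc_i[\lambda_i]$ with $c_i\in D$. Then $\chi$ extends to a ring homomorphism $R\to O$. It is injective, because it identifies $O$ with $\varprojlim D[\Lambda/p^n\Lambda]$. Put $\tau=[1]-[0]$, so that $\chi(\tau)=t$.

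In any commutative $D$-algebra,
\begin{equation}\label{power}
x\equiv y \pmod p\quad\Longrightarrow\quad x^q=y^q .
\end{equation}
Each $x\in K\smallsetminus pK$ is congruent modulo $p$ to a regular element, so $x^q$ is regular and $x$ is invertible. This applies to $x=\chi(f)$ when $f\in R\smallsetminus pR$, since then $\chi(qf)\neq0$. Applying (\ref{power}) to $(1+t)^{p^n}\equiv1+t^{p^n}$ gives
\begin{equation}\label{frob}
\chi(p^n\mu)(t)=\chi(\mu)(t^{p^n})\qquad(\mu\in q\Lambda).
\end{equation}
In particular $\chi(\lambda)\in1+t^{p^n}D[[t^{p^n}]]$ whenever $\lambda\in qp^n\Lambda$.

\begin{lemma}\label{lift}
Each $f\in R_k\smallsetminus pR$ is congruent modulo $pR$ to some $g\in R_{q^2k^q}$ with $\chi(g)$ regular.
\end{lemma}

\begin{proof}
If $\lambda=j+q\mu$ with $0\leq j<q$, then $[\lambda]=(1+\tau)^j[\mu]^q$. The $q$th power map is $\F_p$-linear on $R/pR$, so $f\equiv g:=\sum_{i<q}\tau^ig_i^q$ for suitable $g_i\in R_k$. By (\ref{power}), each $\chi(g_i)^q$ is either zero or regular with value divisible by $q$. So the nonzero terms $t^i\chi(g_i)^q$ are regular and have distinct values. There is at least one, since $g\neq0$.
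\end{proof}

\begin{lemma}\label{closed}
Let $y_1,\ldots,y_d\in K$, and suppose that $\sum\chi(f_i)y_i\neq0$ for every nonzero tuple $(f_i)\in R_k^d$. Then there is an integer $C$ such that
\[
v\Bigl(\sum\chi(f_i)y_i\Bigr)\leq C+\min_iv(\chi(f_i))\qquad\text{for all }(f_i)\in R_k^d .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails with $C=n$ for the nonzero tuple $(f_{i,n})_i$, where $n=1,2,\ldots$. Passing to a subsequence, we may write $f_{i,n}=\sum_{j=1}^kc_{ij}[\lambda_{ij,n}]$, where $\lambda_{ij,n}$ tends to a limit $\lambda_{ij}$. Collecting the terms with the same limit $\sigma$, we get
\[
\chi(f_{i,n})=\sum_\sigma\chi(\sigma)h_{i\sigma,n},\qquad
h_{i\sigma,n}=\sum_{j:\ \lambda_{ij}=\sigma}c_{ij}\,\chi(\lambda_{ij,n}-\sigma).
\]
By (\ref{frob}), the $h_{i\sigma,n}$ lie in $D[[t^{Q_n}]]$ for integers $Q_n$ tending to infinity. Let $w_n$ be the least of their values; it is finite because $\chi$ is injective. We may assume that the coefficient $e_{i\sigma}$ of $t^{w_n}$ in $h_{i\sigma,n}$ does not depend on $n$.

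Put $g_i=\sum_\sigma e_{i\sigma}[\sigma]\in R_k$. The $g_i$ are not all zero, and $t^{-w_n}\chi(f_{i,n})\to\chi(g_i)$. Hence
\[
t^{-w_n}\sum_i\chi(f_{i,n})y_i\ \longrightarrow\ \sum_i\chi(g_i)y_i\neq0 .
\]
So $v(\sum_i\chi(f_{i,n})y_i)-w_n$ is eventually constant. As $v(\chi(f_{i,n}))\geq w_n$ for every $i$, this is a contradiction.
\end{proof}

The next result shows that the action of $\Lambda$ on $1\in K$ adds no structure to the ring $\Z_p$.

\begin{proposition}\label{base}
Given $c\in D^k$ and $c'\in D^{k'}$, one can compute a formula $\delta_{c,c'}(\lambda,\lambda')$ of the language of rings that defines in $\Z_p$ the relation
\[
v\Bigl(\sum c_i\chi(\lambda_i)\Bigr)\leq v\Bigl(\sum c'_j\chi(\lambda'_j)\Bigr).
\]
\end{proposition}

\begin{proof}
In this proof `definable' refers to the ring $\Z_p$, without parameters, and $v_p$ is the $p$-adic valuation. Call a function on a subset of $\Lambda^k$ \emph{simple} if it is identically $\infty$ or has the form
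\[
d_0+\sum d_{ij}\,p^{v_p(\lambda_i-\lambda_j)} .
\]
Here the coefficients are rational constants, and only pairs with $\lambda_i\neq\lambda_j$ throughout the subset occur.

An inequality between simple functions is a definable condition. Indeed, consider the sign of a sum $\sum d_jp^{n_j}$ with fixed nonzero $d_j$. If one exponent exceeds all the others by a large enough constant, its coefficient gives the sign. Otherwise two exponents differ by a bounded amount, and after fixing this amount we can merge two terms. By induction the sign is decided by finitely many conditions $n_i\leq n_j+\text{const}$, and in our case these are divisibility conditions.

So it is enough to prove the following, where $f=\sum_{i=1}^kc_i\chi(\lambda_i)$.

\smallskip
\emph{Claim. There is a partition of $\Lambda^k$ into finitely many definable sets, on each of which $v(f)$ is simple and the leading coefficient of $f$ is constant.}
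\smallskip

Call $l\geq1$ a \emph{level} for $\mu\in\Lambda^k$ if
\[
v\Bigl(\sum e_j\chi(\nu_j)\Bigr)<p^l
\]
whenever $\nu_1,\ldots,\nu_s$ represent the distinct classes $\mu_i+qp^l\Lambda$ and $e_1,\ldots,e_s\in D$ are not all zero. By (\ref{frob}), the inequality does not depend on the representatives, and the condition depends only on $\mu$ modulo $qp^l$. Since $\chi$ is injective on $R$, every large $l$ is a level for a given $\mu$. By compactness there is an $h$ such that every $\mu\in\Lambda^k$ has a level $l\leq h$. For a given $h$ this is a finite check, so $h$ can be computed.

We prove the claim by induction on $k$. It is clear on the set where all $\lambda_i$ are equal, since there $f=(\sum c_i)\chi(\lambda_1)$. Outside this set put
\[
n=\max\bigl\{0,\ \min_iv_p(\lambda_i-\lambda_1)-m+1\bigr\},\qquad\mu_i=p^{-n}(\lambda_i-\lambda_1).
\]
The $\mu_i$ are not all congruent modulo $qp$. Either $n=0$ or all $\mu_i$ lie in $q\Lambda$, and in both cases $\chi(\lambda_i-\lambda_1)(t)=\chi(\mu_i)(t^{p^n})$.

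Partition the set according to the class $a$ of $\mu$ modulo $M=qp^h$. The parts are definable. If some $a_i$ is not divisible by $q$, the condition is just $\lambda_i-\lambda_1\equiv a_i\pmod M$ for all $i$. Otherwise it says that for some $\rho\in P:=\bigcup_{r\geq0}p^r(1+M\Z_p)$ we have $\lambda_i-\lambda_1\in\rho(a_i+M\Z_p)$ for all $i$. The set $P$ is definable: with $N=|(\Z/M\Z)^\times|$, it consists of the elements $p^jy^N(1+Mz)$ where $0\leq j<N$ and $y\neq0$. On each part $p^n$ is a simple function.

Fix a part, and a level $l\leq h$ for its tuples $\mu$. Congruence of the $\mu_i$ modulo $qp^l$ divides $\{1,\ldots,k\}$ into at least two blocks $B$. Choose $i(B)\in B$, and write
\[
f_B=\sum_{i\in B}c_i\chi(\lambda_i)=\chi(\lambda_{i(B)})h_B .
\]
By (\ref{frob}), $h_B\in D[[t^Q]]$ where $Q=p^{n+l}$. If every $f_B$ is zero then $f=0$. Otherwise let $w=\min_Bv(f_B)$, and let $e_B$ be the coefficient of $t^w$ in $f_B$, which is also its coefficient in $h_B$. Then
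\[
f\equiv t^w\chi(\lambda_1)\sum_Be_B\,\chi(\mu_{i(B)})(t^{p^n})\pmod{t^{w+Q}}.
\]
As $l$ is a level, $\sum_Be_B\chi(\mu_{i(B)})$ has leading term $et^d$ with $d<p^l$, and this term depends only on $a$ and the $e_B$. So $f$ has leading term $et^{w+dp^n}$.

By induction we may refine the partition so that each $f_B$ has simple value and constant leading coefficient. Refine it again so that the set of blocks of least value is constant. Then $w$ is simple and the $e_B$ are constant, and the claim follows. Every step is effective.
\end{proof}

\begin{lemma}\label{witt}
Every quantifier-free formula in the language of rings with the relation $v(x)\leq v(y)$ is NIP in $K$.
\end{lemma}

\begin{proof}
Let $W_m$ denote Witt vectors of length $m$. Sending $t$ to its Teichm\"uller representative defines a continuous homomorphism $O\to W_m(\F_p[[t]])$, which extends to $K\to W_m(\F_p((t)))$. If $x$ maps to $(x_0,\ldots,x_{m-1})$, then
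\[
qv(x)=\min_i\,p^{m-1-i}v(x_i).
\]
Indeed, if $v(x)=0$ then all $x_i$ are integral and the reduction modulo $t$ is nonzero in $W_m(\F_p)=D$, so both sides are $0$. Multiplying $x$ by $t$ multiplies $x_i$ by $t^{p^i}$, and so adds $q$ to both sides.

In particular the map is injective. The ring operations on Witt vectors are polynomial, so our formula translates into a quantifier-free formula about the valued field $\F_p((t))$. This field embeds in an algebraically closed valued field, which is NIP.
\end{proof}

\section{`Only if'}

Both negative results come from one family of definable subgroups. Let $G=A\rtimes\Z_p$, where $A$ is any abelian profinite group, written additively. Let $\gamma$ be the automorphism of $A$ induced by $1\in\Z_p$, and put
\[
\Phi_n=1+\gamma^{p^{n-1}}+\cdots+\gamma^{(p-1)p^{n-1}}\qquad(n\geq1).
\]

\begin{lemma}\label{array}
Suppose that $A$ is the centralizer in $G$ of one of its elements. Suppose also that for every $N$ there are a set $S$ of $N$ positive integers and elements $a_n\in A$ $(n\in S)$ such that $a_n\in\Phi_jA$ for all $j\in S\smallsetminus\{n\}$, and $a_n$ has order at least $N$ modulo $\Phi_nA$. Then the group $G$ has $\mathrm{TP}_2$.
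\end{lemma}

\begin{proof}
The subgroup $A$ is definable, and $\Phi_nA$ is the set of products $aa^g\cdots a^{g^{p-1}}$ with $a\in A$, for a suitable $g\in G$. So the cosets of all the $\Phi_nA$ are defined by instances of one formula. For row $n\in S$ take the cosets $ca_n+\Phi_nA$ with $0\leq c<N$, which are pairwise disjoint. Given one coset $c_na_n+\Phi_nA$ from each row, the element $\sum_{n\in S}c_na_n$ lies in all of them.
\end{proof}

\begin{proposition}\label{nontorsion}
If $A$ is a finitely generated $\Omega$-module that is not torsion, then $A\rtimes\Z_p$ has $\mathrm{TP}_2$.
\end{proposition}

\begin{proof}
There are a module homomorphism $\eta:A\to\Omega$ and an element $a$ with $\eta(a)\neq0$. No nonzero $\lambda\in\Z_p$ fixes $a$, so $A$ is the centralizer of $a$.

With $\gamma=1+t$, the $\Phi_n$ are Eisenstein polynomials in $t$ of distinct degrees. They are therefore pairwise non-associate primes of the factorial ring $\Omega$, and none divides $p$. Choose $S$ so that no $\Phi_n$ with $n\in S$ divides $\eta(a)$, and put $a_n=(\prod_{j\in S\smallsetminus\{n\}}\Phi_j)a$. Applying $\eta$ shows that $a_n$ has infinite order modulo $\Phi_nA$. Now use Lemma \ref{array}.
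\end{proof}

\begin{proposition}\label{H}
The group $H$ has $\mathrm{TP}_2$. Hence no two-sorted profinite group $(H,I)$ is NIP.
\end{proposition}

\begin{proof}
Here $A=\prod_iC_{\ell_i}$. Say $\gamma$ acts on $C_{\ell_i}$ as a scalar of order $p^{n_i}$. The $n_i$ are unbounded, since the action is faithful. For the same reason $A$ is the centralizer of any element whose coordinates are all nonzero.

The operator $\Phi_n$ is zero on $C_{\ell_i}$ if $n_i=n$, and is invertible on it otherwise. Thus $\Phi_nA=\prod_{n_i\neq n}C_{\ell_i}$. Choose $N$ indices $i$ with $\ell_i\geq N$ and with distinct positive $n_i$. Lemma \ref{array} applies, with $a_{n_i}$ a generator of $C_{\ell_i}$.
\end{proof}

\section{Proof of Theorem \ref{main}, `if'}

Let $\B$ be an expansion of the ring $\Z_p$ in a countable language. Define a structure $\M$ with two sorts. The first, called the \emph{base}, is $\B$. The second is the additive group of $K$, with a constant $\one$ for the element $1$ and with the relation $v(x)\leq v(y)$. The sorts are linked by the action $(\lambda,x)\mapsto\chi(\lambda)x$. The multiplication of $K$ is not part of the structure.

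Everything will follow from

\begin{theorem}\label{module}
If $\B$ is NIP then so is $\M$. If $\B$ has a decidable theory then so does $\M$.
\end{theorem}

We prove this in the next section, and first draw the consequences.

\medskip
\begin{proof}[Proof of Theorems \ref{main} and \ref{dec}]
In view of Proposition \ref{nontorsion}, we may assume that $A$ is torsion. By the structure theorem \cite[Theorem 13.12]{W}, there is a homomorphism with finite kernel and cokernel
\[
A\to A'=\bigoplus_{i=1}^r\Omega/p^{m_i}\Omega\ \oplus\ U,
\]
where the $\Omega$-module $U$ is free of finite rank $s$ over $\Z_p$. Choose an open submodule $A_1$ of $A$ that meets the kernel trivially. Then $A$ embeds with finite index in $\widetilde A=A'\oplus A/A_1$.

The action on $U$ is a continuous homomorphism $\rho:\Z_p\to\mathrm{GL}_s(\Z_p)$. Choose $n$ with $\rho(p^n)\equiv1\pmod{p^2}$. Then $\rho(p^n\lambda)=\exp(\lambda\log\rho(p^n))$ is given by restricted power series in $\lambda$, so $\rho$ is definable with parameters in $\Z_p^{\mathrm{an}}$. Let $\B$ be the ring $\Z_p$ expanded by the entries of $\rho$; it is NIP. Take $m\geq\max m_i$.

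Each summand of $\widetilde A$ is definable in $\M$, together with the action of $\Lambda$ and scalar multiplication by $\Z_p$. For $\Omega/p^{m_i}\Omega$ use $p^{m-m_i}O$, noting that $O$ is defined by $v(x)\geq v(\one)$. For $U$ use $\Z_p^s$. On the finite module $A/A_1$ both operations depend only on $\lambda$ modulo a fixed power of $p$. For large $j$, the submodule $A$ is a finite union of cosets of the definable submodule $\sum_{i\leq j}p^it^{j-i}\widetilde A$. Hence $G$ is definable in $\M$ with parameters.

The subgroups
\[
G_n=\bigl(p^nA+((1+t)^{p^n}-1)A\bigr)\rtimes p^n\Z_p\qquad(n\geq0)
\]
form a strictly descending chain of open normal subgroups, and a base for $G$. They are uniformly definable, since $p^n$ may be replaced in this expression by any $\lambda$ with $v_p(\lambda)=n$. So the corresponding two-sorted group is interpretable in $\M$, and it is NIP by Theorem \ref{module}.

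If $A$ has finite exponent then $U=0$, and $\B$ is just the ring $\Z_p$. The coset representatives used above may be chosen to have polynomials in $t$ as their coordinates in $A'$. These are definable without parameters. So $G$ is interpretable without parameters in a structure with decidable theory.
\end{proof}

\section{Proof of Theorem \ref{module}}\label{tame}

We begin by listing the properties of $\M$ that will be used. Consider any structure for the same language whose base is elementarily equivalent to $\B$. From now on $\Lambda$ denotes its base and $V$ its second sort, and $R=D[\Lambda]$, $R_k$ and $\tau$ are defined as before.

As $\Lambda$ is torsion-free, $R/pR$ is a domain. Let $E\supseteq R$ be the localization of $R$ at $pR$. Every element of $E$ is a unit times a power of $p$. Write $v(x)$ for the class of $x\in V$ under the given preorder, and put $\infty=v(0)$. Call $e\in E$ \emph{regular} if $v(qe\one)=v(e\one)\neq\infty$.

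Let $T$ consist of the theory of $\B$ and the following axioms. Statements about $R$ and $E$ are schemes, with one sentence for each bound on the number of terms in numerators and denominators.

\begin{enumerate}
\item[(A1)] The action makes $V$ an $R$-module on which each element of $R\smallsetminus pR$ acts bijectively; thus $V$ is an $E$-module. Also $pV=\{x\mid qx=0\}$.

\item[(A2)] The relation is a total preorder, $v(x+y)\geq\min\{v(x),v(y)\}$, and $v(x)<\infty$ for $x\neq0$.

\item[(A3)] Each $x\in pV$ equals $py$ for some $y$ with $v(y)=v(x)$. For each $x\in V$ there is $z$ with $pz=0$ and $v(z)=v(x)$.

\item[(A4)] If $v(x)=v(y)\neq\infty$, then $v(x-cy)>v(x)$ or $v(y-cx)>v(y)$ for some $c\in D$.

\item[(A5)] The elements $1$ and $\tau$ are regular. Each element of $R_k\smallsetminus pR$ is congruent modulo $pR$ to a regular element of $R_{q^2k^q}$. If $e$ is regular then
\begin{align*}
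v(x)\leq v(y)&\iff v(ex)\leq v(ey),\\
v(x)\leq v(ex)&\iff v(\one)\leq v(e\one)\qquad(x\neq0).
\end{align*}

\item[(A6)] For $x\neq0$, $v(\tau x)$ is the least value greater than $v(x)$.

\item[(A7)] Let $X\subseteq V\smallsetminus\{0\}$ be nonempty and definable with parameters. If $v(X)$ is bounded above (below) by a value other than $\infty$, then it has a greatest (least) member.

\item[(A8)] If $\sum f_iy_i\neq0$ for all nonzero $(f_i)\in R_k^d$, then there is $z\notin pV$ such that $v(\sum f_iy_i)\leq v(f_jz)$ for all $(f_i)\in R_k^d$ and all $j$.

\item[(A9)] $v(\sum c_i[\lambda_i]\one)\leq v(\sum c'_j[\lambda'_j]\one)\iff\delta_{c,c'}(\lambda,\lambda')$.
\end{enumerate}

These all hold in $\M$. Axiom (A5) uses Lemma \ref{lift}, (A8) is Lemma \ref{closed} with $z=t^C$, and (A9) is Proposition \ref{base}. The others are immediate from the opening remarks of \S\ref{obs}.

We record two consequences, valid in any model of $T$. First, by (A5) the regular elements form a subgroup of $E^\times$, and every unit is congruent modulo $p$ to a regular element. By (\ref{power}) the $q$th power of a unit is then regular, so any finitely many elements of $E$ have a common regular denominator in $R$.

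Second, elements $y_i\in V$ that are linearly independent modulo $pV$ are linearly independent over $E$. For a nontrivial relation would give $p^j\sum e_iy_i=0$, with $j<m$ and some $e_i$ a unit, and then $\sum e_iy_i\in pV$ by (A1). As $p$ is nilpotent, it follows that $V$ is a free $E$-module.

\begin{lemma}\label{approx}
In a model of $T$, let $W$ be a finitely generated $E$-submodule of $V$ and let $a\in V\smallsetminus W$. Then $W$ is the union of definable sets $\{0\}\subseteq W_1\subseteq W_2\subseteq\cdots$ such that $v(a-w)$ attains a maximum on each $W_k$.
\end{lemma}

\begin{proof}
The module $W+Ea$ lies in a free submodule of finite rank. By the Smith normal form, the latter has a basis $y_1,\ldots,y_d$ such that $W=\bigoplus p^{j_i}Ey_i$, where $0\leq j_i\leq m$. Write $a=\sum a_iy_i$; we may suppose that $a_1\notin p^{j_1}E$. Put
\[
W_k=\Bigl\{g^{-1}\sum f_ip^{j_i}y_i\ \Bigm|\ f_i,g\in R_k,\ g\text{ regular}\Bigr\}.
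\]
There is a $k'$ such that for each $w\in W_k$ we can write $g'(a-w)=\sum f'_iy_i$, with $g'$ regular and all $f'_i\in R_{k'}$. Here $f_1'\equiv g'a_1\pmod{p^{j_1}E}$. Let $z$ be given by (A8) for $k'$. Then
\[
v(g'(a-w))\leq v(f'_1z)\leq v(p^{m-j_1}f'_1z)=v(g'p^{m-j_1}a_1z).
\]
So $v(a-w)\leq v(p^{m-j_1}a_1z)$ for all $w\in W_k$. This bound is not $\infty$, because $p^{m-j_1}a_1\neq0$ and $z\notin pV$. Now apply (A7).
\end{proof}

Take two models of $T$, and mark the objects belonging to the second with a prime. An isomorphism $\theta$ between their bases induces an isomorphism $E\to E'$, which we also call $\theta$.

A \emph{matching over $\theta$} is a $\theta$-semilinear bijection $\varphi:W\to W'$ between finitely generated submodules containing $\one$, such that $\varphi\one=\one$ and
\[
v(x)\leq v(y)\iff v(\varphi x)\leq v(\varphi y)\qquad(x,y\in W).
\]
By (A9), $\theta$ and $\theta^{-1}$ preserve regularity, and $e\one\mapsto\theta(e)\one$ is a matching $E\one\to E'\one$.

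The next lemma is the heart of the proof. The ring $E$ may be very large, but countably many conditions are enough to place a new element.

\begin{lemma}\label{extend}
Let $W$ be a finitely generated submodule of $V$ containing $\one$, and let $a\in V\smallsetminus W$ with $pa\in W$. Then $a$ satisfies a countable set $\Sigma(x)$ of quantifier-free formulae with parameters in $W$, such that for every matching $\varphi:W\to W'$:
\begin{enumerate}
\item[(i)] the set $\varphi\Sigma$, obtained by applying $\varphi$ to the parameters, is finitely satisfiable in $V'$;
\item[(ii)] if $a'$ satisfies $\varphi\Sigma$, then $\varphi$ extends to a matching $W+Ea\to W'+E'a'$ that sends $a$ to $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always include in $\Sigma$ the formula $px=pa$, with $pa$ as parameter. If $pa'=\varphi(pa)$ and $a'\notin W'$, then $a\mapsto a'$ extends $\varphi$ to a semilinear bijection, since $(W+Ea)/W\cong E/pE$. It remains to control values.

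Every unit is congruent modulo $p$ to a regular element, and $pa\in W$. So each element of $W+Ea$ outside $W$ has the form $e(a-w)$, with $e$ regular and $w\in W$. By (A5), assertion (ii) therefore follows whenever we have
\begin{equation}\label{star}
\begin{array}{c}
\text{for each $w\in W$ there is a nonzero $y\in W$ with}\\
v(a-w)=v(y)\quad\text{and}\quad v(a'-\varphi w)=v(\varphi y).
\end{array}
\end{equation}
Note also that $\varphi(W\cap pV)\subseteq pV'$, by (A1). Let the sets $W_k$ be as in Lemma \ref{approx}.

\smallskip
\emph{Case 1: $v(a-w)$ has no maximum on $W$.} By Lemma \ref{approx} there are $b_1,b_2,\ldots\in W$ such that the values $v(a-b_k)$ increase strictly and are cofinal in $v(a-W)$. Put $c_k=b_{k+1}-b_k$, so that $v(c_k)=v(a-b_k)$. Add to $\Sigma$ the formulae
\[
v(x-b_k)\geq v(c_k)\qquad(k\geq1).
\]
Given $n$, the element $p(a-b_n)$ lies in $W\cap pV$ and has value at least $v(c_n)$. By (A3) there is $y'\in V'$ with $py'=\varphi(p(a-b_n))$ and $v(y')\geq v(\varphi c_n)$. Then $\varphi b_n+y'$ satisfies $px=\varphi(pa)$ and the first $n$ of the new conditions. This gives (i).

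Suppose that $a'$ satisfies $\varphi\Sigma$, and let $w\in W$. Choose $k$ with $v(a-w)<v(a-b_k)$. Then $v(a-w)=v(b_k-w)<v(c_k)$. Hence
\[
v(\varphi(b_k-w))<v(\varphi c_k)\leq v(a'-\varphi b_k),
\]
and so $v(a'-\varphi w)=v(\varphi(b_k-w))$. Thus (\ref{star}) holds.

\smallskip
In the remaining cases the maximum is attained, at $b$ say. Replacing $a$ by $a-b$, and at the end $x$ by $x-b$, we may assume that $b=0$. Then
\[
v(a-w)=\min\{v(a),v(w)\}\qquad(w\in W).
\]

\emph{Case 2: $v(a)\in v(W)$.} Put
\[
C=\{x\mid v(x)\geq v(a)\}/\{x\mid v(x)>v(a)\}.
\]
This group has exponent dividing $p^m$, so by (A4) it is cyclic. The elements of $W$ of value at least $v(a)$ map onto a nonzero subgroup $C_0$, which must contain every element of order $p$. The image of $a$ is not in $C_0$. It follows that
\[
v(p(a-w))=v(a)\qquad\text{whenever $w\in W$ and $v(w)\geq v(a)$};
\]
in particular $v(pa)=v(a)$.

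Add to $\Sigma$ the formula $v(x)=v(pa)$. Then (i) holds by (A3). Suppose that $a'$ satisfies $\varphi\Sigma$. If $v(w)<v(pa)$, then (\ref{star}) holds with $y=w$. If $v(w)\geq v(pa)$, then
\[
v(a')\leq v(a'-\varphi w)\leq v\bigl(\varphi(p(a-w))\bigr)=v(\varphi(pa))=v(a'),
\]
so (\ref{star}) holds with $y=pa$.

\smallskip
\emph{Case 3: $v(a)\notin v(W)$.} Divide $W$ into
\[
W^-=\{w\mid v(w)<v(a)\},\qquad W^+=\{w\mid v(w)>v(a)\};
\]
note that $pa\in W^+$. Using (A7), choose $u_k$ of least value in $W^+\cap W_k$, and $l_k$ of greatest value in $W^-\cap W_k$ when this set is nonempty. Add to $\Sigma$ the formulae
\[
v(l_k)<v(x),\qquad v(x)<v(u_k).
\]

Any finitely many of these inequalities are satisfied by some $y\in W$ with $v(y)<v(pa)$. Indeed, (A6) and the hypothesis of this case give $\tau W^-\subseteq W^-$. So if $W^-\neq\emptyset$ we may take $y=\tau l$ for a suitable $l\in W^-$. If $W^-=\emptyset$, take $y=\tau^{-1}u$, where $u$ has least value among $\one$, $pa$ and the $u_k$ concerned. By (A3) there are $y',z\in V'$ with
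\[
py'=\varphi(pa),\quad v(y')=v(\varphi(pa)),\quad pz=0,\quad v(z)=v(\varphi y).
\]
Then $p(y'+z)=\varphi(pa)$ and $v(y'+z)=v(\varphi y)$. This gives (i).

Suppose that $a'$ satisfies $\varphi\Sigma$. Then $v(a')$ lies strictly above $v(\varphi W^-)$ and strictly below $v(\varphi W^+)$. Hence $a'\notin W'$, and $v(a'-\varphi w)=\min\{v(a'),v(\varphi w)\}$ for all $w\in W$. So each element of $W+Ea$ has the same value as an element of $W$, or as an element $ea$ with $e$ regular, and the same equality of values holds for the images. By (A5), comparing $v(ea)$ with $v(w)$ amounts to comparing $v(a)$ with $v(e^{-1}w)$. Likewise, comparing $v(e_1a)$ with $v(e_2a)$ amounts to comparing $v(e_1\one)$ with $v(e_2\one)$. Both comparisons are preserved, and (ii) follows.
\end{proof}

\begin{corollary}\label{elem}
If $\varphi$ is a matching over $\theta$ between $\aleph_1$-saturated models of $T$, then $\theta\cup\varphi$ preserves all formulae.
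\end{corollary}

\begin{proof}
Given $a\in V$, we can adjoin $p^{m-1}a,\ldots,pa,a$ in turn to the domain of a matching, by Lemma \ref{extend} and saturation. By symmetry we can enlarge the range in the same way. So the maps $\theta\cup\varphi$, with $\theta$ fixed, form a back-and-forth system.
\end{proof}

Call a formula \emph{bounded} if all its quantifiers range over the base.

\begin{proposition}\label{bounded}
Modulo $T$, every formula is equivalent to a bounded one. The theory $T$ is complete.
\end{proposition}

\begin{proof}
Bounded formulae are closed under Boolean combinations. So by compactness it is enough to show that finite tuples $a$ and $a'$, in two models of $T$, have the same type if they satisfy the same bounded formulae.

Expand the first base by all relations that are quantifier-free definable over $a$, and expand the second in the same way using $a'$. These expansions are elementarily equivalent. By the Keisler--Shelah theorem \cite{She}, elementarily equivalent structures have isomorphic ultrapowers with respect to some ultrafilter. Passing to such ultrapowers of the two models, we may assume that the expanded bases are isomorphic, by $\theta$ say. After a further ultrapower with respect to a non-principal ultrafilter on $\mathbb{N}$, we may also assume that the models are $\aleph_1$-saturated.

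Now $\theta$ sends the entries of $a$ in $\Lambda$ to the corresponding entries of $a'$. Let $a_1,\ldots,a_r$ be the entries of $a$ in $V$. Clearing denominators shows that
\[
e_0\one+\sum e_ia_i\ \longmapsto\ \theta(e_0)\one+\sum\theta(e_i)a'_i
\]
is well defined and is a matching over $\theta$. So $a$ and $a'$ have the same type, by Corollary \ref{elem}.

Finally, (A9) makes every bounded sentence equivalent to a sentence about the base, and these are decided by $T$.
\end{proof}

If the theory of $\B$ is decidable then $T$ is recursively axiomatized, because the formulae $\delta_{c,c'}$ can be computed. A complete, recursively axiomatized theory is decidable. This proves the second assertion of Theorem \ref{module}.

For the first assertion, assume that $\B$ is NIP. We work in a special model of $T$ of cardinality $\beth_{\omega_1}$ (see \cite[\S10.4]{Ho}). Its base is again special, so both the model and its base are $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous.

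\begin{lemma}\label{stable}
Every subset of $\Lambda^n$ that is definable with parameters is already definable with parameters in the base. Consequently every formula $\sigma(z;x)$ in which the variables $z$ range over $\Lambda$ is NIP.
\end{lemma}

\begin{proof}
Let $X\subseteq\Lambda^n$ be definable over a finite tuple $a$. Choose a chain
\[
E\one=Y_0<Y_1<\cdots<Y_s,\qquad Y_i=Y_{i-1}+Ey_i,\quad py_i\in Y_{i-1},
\]
such that $Y_s$ contains the entries of $a$ in $V$. Let $\Sigma_i$ be given by Lemma \ref{extend} for $y_i$ over $Y_{i-1}$. Write each parameter of $\Sigma_i$ as a linear combination of $\one,y_1,\ldots,y_{i-1}$, and each entry of $a$ in $V$ as a linear combination of $\one,y_1,\ldots,y_s$. There is a countable set $\Lambda_0\subseteq\Lambda$ that contains the entries of $a$ in $\Lambda$, and the supports of the numerators and denominators of all these coefficients.

Let $\theta$ be an automorphism of the base that fixes $\Lambda_0$ pointwise. We claim that for each $i$ there is a matching $\varphi_i:Y_i\to Y_i$ over $\theta$ fixing $\one,y_1,\ldots,y_i$. This is true for $i=0$. Given $\varphi_{i-1}$, it fixes the parameters of $\Sigma_i$. So $y_i$ satisfies $\varphi_{i-1}\Sigma_i$, and Lemma \ref{extend}(ii) provides $\varphi_i$.

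The map $\theta\cup\varphi_s$ fixes $a$, so $\theta(X)=X$ by Corollary \ref{elem}. By homogeneity, membership of $X$ therefore depends only on types over $\Lambda_0$ computed in the base. By saturation and compactness, $X$ is definable in the base over $\Lambda_0$.

If $\sigma(z;x)$ had the independence property, some set $X=\{z\mid\sigma(z;a)\}$ would contain exactly the even terms of an indiscernible sequence. This is impossible, since $X$ is definable in the base, which is NIP.
\end{proof}

The final step follows the proof of \cite[Theorem 2.4]{CS}. We include it because our setting is slightly different.

\medskip
\begin{proof}[Completion of the proof of Theorem \ref{module}]
By Proposition \ref{bounded} it is enough to show that bounded formulae are NIP, for every partition of their variables. Introduce a new variable for each term of the base sort. Any bounded formula is then built, by Boolean operations and quantifiers over $\Lambda$, from formulae of the base and formulae
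\[
v\Bigl(\sum c_i[z_i]x_i\Bigr)\leq v\Bigl(\sum c'_j[z'_j]x'_j\Bigr).
\]
Here the $z_i,z'_j$ are variables and the $x_i,x'_j$ are variables or $\one$. Formulae of the base are NIP by hypothesis. Those of the second kind are NIP in $\M$ by Lemma \ref{witt}, on substituting $\chi(z)$ for $[z]$. It remains to show that if $\psi(x,z;y)$ is NIP and $z$ ranges over $\Lambda$, then $\exists z\,\psi(x,z;y)$ is NIP.

Suppose not. Then there are an indiscernible sequence $(a_i)$ and a tuple $c$ such that $\exists z\,\psi(a_i,z;c)$ holds exactly for even $i$. Choose witnesses $b_i$ for even $i$. Applying Ramsey's theorem and compactness to the triples $(a_{2i},b_{2i},a_{2i+1})$, we obtain the following, indexed by $(j,s)\in\omega\times\omega$ in lexicographic order:
\begin{itemize}
\item an indiscernible sequence $(a_{j,s})$, such that $\exists z\,\psi(a_{j,s},z;c)$ fails for odd $s$;
\item for even $s$, elements $b_{j,s}$ satisfying $\psi(a_{j,s},b_{j,s};c)$, such that the pairs $(a_{j,s},b_{j,s})$ form an indiscernible sequence.
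\end{itemize}

As $\psi$ is NIP, compactness gives an integer $n$ and a finite set $\Delta$ of formulae such that the truth value of $\psi(x_i,z_i;c)$ cannot alternate along a $\Delta$-indiscernible sequence $(x_i,z_i)_{i<2n}$. Let
\[
\sigma(z_0,z_2,\ldots,z_{2n-2};\ x_0,x_1,\ldots,x_{2n-1})
\]
assert that there exist $z_1,z_3,\ldots,z_{2n-1}$ making $(x_i,z_i)_{i<2n}$ $\Delta$-indiscernible. Put
\[
\bar b=(b_{0,0},\ldots,b_{n-1,0}),\qquad
\bar a_s=(a_{0,0},a_{0,s},\ \ldots,\ a_{n-1,0},a_{n-1,s})\quad(s\geq1).
\]
The sequence $(\bar a_s)_{s\geq1}$ is indiscernible. For even $s$ the formula $\sigma(\bar b;\bar a_s)$ holds, with the $b_{j,s}$ as witnesses. By Lemma \ref{stable}, $\sigma$ is NIP, so $\sigma(\bar b;\bar a_s)$ also holds for some odd $s$.

This gives a $\Delta$-indiscernible sequence of length $2n$ whose even terms are the pairs $(a_{j,0},b_{j,0})$, and whose odd terms have first entry $a_{j,s}$. The formula $\psi(x,z;c)$ holds at its even terms and fails at its odd terms, contrary to the choice of $n$ and $\Delta$.
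\end{proof}

\begin{thebibliography}{NST}

\bibitem[AK]{AK} J. Ax and S. Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} \textbf{87} (1965), 631--648.

\bibitem[CS]{CS} A. Chernikov and P. Simon, Externally definable sets and dependent pairs, \emph{Israel J. Math.} \textbf{194} (2013), 409--425.

\bibitem[D]{D} H. Derksen, A Skolem--Mahler--Lech theorem in positive characteristic and finite automata, \emph{Invent. Math.} \textbf{168} (2007), 175--224.

\bibitem[FT]{FT} A. Fehm and P. Touchard, Linear theories of global fields with absolute values, arXiv:2603.24720.

\bibitem[H]{Ho} W. Hodges, \emph{Model theory}, Cambridge Univ. Press, 1993.

\bibitem[M]{Ma} N. Mariaule, Model theory of the field of $p$-adic numbers expanded by a multiplicative subgroup, arXiv:1803.10564.

\bibitem[MR]{MR} A. G. Myasnikov and V. N. Remeslennikov, Recursive $p$-adic numbers and elementary theories of finitely generated pro-$p$-groups, \emph{Math. USSR-Izv.} \textbf{30} (1988), 577--597.

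\bibitem[MT]{MT} D. Macpherson and K. Tent, Profinite groups with NIP theory and $p$-adic analytic groups, \emph{Bull. London Math. Soc.} \textbf{48} (2016), 1037--1049. Numbering as in arXiv:1603.02179.

\bibitem[N]{N} G. A. Noskov, The elementary theory of a finitely generated almost solvable group, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{47} (1983), 498--517.

\bibitem[NST]{NST} A. Nies, D. Segal and K. Tent, Finite axiomatizability for profinite groups, \emph{Proc. London Math. Soc.} \textbf{123} (2021), 597--635.

\bibitem[O]{O} F. Oger, Quasi-finitely axiomatizable groups and groups which are prime models, \emph{J. Group Theory} \textbf{9} (2006), 107--116.

\bibitem[Se]{S} D. Segal, A profinite analogue of Lasserre's theorem, arXiv preprint, September 2022.

\bibitem[Sha]{Sh} A. Shalev, Characterization of $p$-adic analytic groups in terms of wreath products, \emph{J. Algebra} \textbf{145} (1992), 204--208.

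\bibitem[She]{She} S. Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, \emph{Israel J. Math.} \textbf{10} (1971), 224--233.

\bibitem[Si]{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge Univ. Press, 2015.

\bibitem[W]{W} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
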